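\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sing}{Sing}

\title{Finite dimensional versal deformations\\ of strongly $q$-concave complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
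We prove that a strongly $q$-concave complex space which is normal of dimension at least $q+3$ outside a compact set has a convergent semi-universal deformation with finite dimensional base. We also prove that a strongly $q$-concave subspace of an arbitrary complex space, reduced of dimension at least $q+2$ outside a compact set, has a finite dimensional local Douady space. Both bounds are optimal. Nothing is assumed about depth, obstructions or the existence of a compactification.
\end{abstract}

\tableofcontents

\section{Introduction}

This article carries the local moduli theory of compact complex spaces over to strongly pseudoconcave spaces. In the compact case there are three basic existence theorems: for the space of cycles \cite{B75}, for the space of subspaces \cite{Do66}, and for the semi-universal deformation \cite{Ku62,Gr74,Do74,Pa76,FK79}. Answering a question of Siu, Barlet \cite{B17} proved the pseudoconcave version of the first one: the closed $n$-cycles of a reduced strongly $(n-2)$-concave space form a reduced complex space, locally of finite dimension. We prove local pseudoconcave versions of the other two.

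We use the conventions of \cite{B17}. A function on a complex space is {\bf strongly $q$-convex} if it is locally induced, in an embedding, by a $\mathcal C^2$ function whose Levi form has at most $q$ non positive eigenvalues. A complex space $X$, possibly non reduced, is {\bf strongly $q$-concave} if there is a proper continuous function $\varphi:X\to\,]0,2]$ which is strongly $q$-convex on $\{\varphi<1\}$. We put $X_c:=\{\varphi>c\}$.

\begin{thm}\label{kur}
Let $X$ be a strongly $q$-concave complex space which, outside a compact set, is normal of pure dimension $n\ge q+3$. Then $X$ has a semi-universal deformation over a germ of a finite dimensional complex space.
\end{thm}

\begin{thm}\label{dou}
Let $X$ be a closed subspace of a complex space $Z$. Assume that $X$ is strongly $q$-concave and that, outside a compact set, it is reduced of pure dimension $n\ge q+2$. Then the functor of embedded deformations of $X$ in $Z$ is represented by a germ of a finite dimensional complex space.
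\end{thm}

A closed subspace of a strongly $q$-concave space is strongly $q$-concave. So Theorem \ref{dou} applies to every reduced cycle in the situation of \cite{B17}. The terms used in the two statements have their usual meaning, which we now recall.

\begin{defn}
A {\bf deformation} of $X$ over a germ $(T,0)$ of a complex space, possibly non reduced, is a flat map $\mathcal X\to T$ with an identification of its fibre at $0$ with $X$. Deformations and their isomorphisms are considered as germs along $X$. An {\bf embedded deformation} of $X\subset Z$ is a germ along $\{0\}\times Z$ of a closed subspace of $T\times Z$, flat over $T$, with fibre $X$.

A deformation over $B$ is {\bf versal} if, for every deformation $\mathcal X\to T$ and every closed subgerm $T'\subset T$, every pair formed by a map $T'\to B$ and an isomorphism of the induced deformation with $\mathcal X|_{T'}$ extends to such a pair over $T$. It is {\bf semi-universal} if moreover the Kodaira--Spencer map from $T_0B$ to the space $T^1_X$ of first order deformations is bijective.
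\end{defn}

Replacing $\varphi$ by $\min(2,C\varphi)$ with $C$ large, we shall always assume that the hypotheses made outside a compact set hold on $\{\varphi<1\}$. The following consequences are proved in Section \ref{cons}.

\begin{cor}\label{stab}
In the situation of Theorem \ref{kur}, for all small $c>0$, restriction is an equivalence between the deformations of $X$ and those of $X_c$. The same holds for embedded deformations in the situation of Theorem \ref{dou}.
\end{cor}

\begin{cor}\label{zar}
The complement of an analytic subset of codimension at least $3$ in a connected compact normal complex space has a semi-universal deformation with finite dimensional base.
\end{cor}

\paragraph{Remark.} For every $q$, both theorems become false if the bound on $n$ is lowered by one. In Theorem \ref{kur}, ``normal'' cannot be replaced by ``reduced'', however large $n$ is. See Section \ref{ex}.

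\paragraph{Earlier work.} For manifolds with boundary, deformations have been studied through the $\bar\partial$-Neumann problem by Kiremidjian \cite{Ki73} and Hamilton \cite{Ha77}. Kosarew \cite{Ko83a,Ko83b} treated convergence and moduli for the germ of a space along a compact subspace with concave neighbourhoods. For strongly pseudoconvex spaces see \cite{Bi87}, and for a list of open problems on deformations of non compact manifolds, including pseudoconcave ones, see \cite{BGR}. To our knowledge the two theorems are new for general singular spaces. Even the finiteness of $\dim T^1_X$ is not given by the theorem of Andreotti and Grauert \cite{AG62}, which would require $\OO_X$ to have depth at least $q+3$ outside a compact set.

\paragraph{Method.} As in \cite{Do66,Do74} and \cite{B17}, finiteness comes from a Banach space of local data on which a compact map acts as the identity. The map $\xi\mapsto\hat\xi$ of Section \ref{pfkur} plays the role of the smoothing operation of \cite{FK79}.

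The difficulty is that the data known on $X_c$ have to control the deformation beyond $\partial X_c$. A cycle can be continued across this boundary, but the continuation of a flat family has no reason to be flat. We therefore parametrize only those infinitesimal deformations which already exist on all of $X$. What we propagate across the boundary is their {\it holomorphic dependence on the parameter} (Theorem \ref{ext}). The tools are traces, as in the theory of cycles, and a non linear Cousin problem along the edges of a very thin polydisc.

\paragraph{Question.} Unlike the theorem of \cite{B17}, our results concern germs of parameter spaces. Is the semi-universal family of $X_c$ versal at the neighbouring points of its base?

\section{Analytic structures}

\subsection{Banach algebras and division}

A {\bf block} in $\C^N$ is a product of compact subsets of $\C$. When the factors of a block $Q$ are discs or annuli, $W(Q)$ denotes the Banach algebra of Laurent series $\sum c_\nu z^\nu$ about the centre, with $\nu_i\ge0$ for the discs, whose norm $\sum|c_\nu|\max_Q|z^\nu|$ is finite. It contains the functions holomorphic near $Q$, and deleting a set of monomials is a bounded operator on it. Let $E$ be a Banach space and let $h$ be holomorphic near $\{0\}\times Q$ in $E\times\C^N$. By Taylor's formula and the Cauchy estimates, $(t,u)\mapsto h(t,\id+u)$ is a holomorphic germ $E\times W(Q)^N\to W(Q)$.

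We use the division theorem of Grauert and Hironaka in the following form (see \cite{Gr72,Ga79}).

\begin{thm}\label{div}
Let $\lambda_1,\dots,\lambda_N>0$ be linearly independent over $\mathbb Q$, and let $\Pi_\tau$ be the closed polydisc with centre $0$ and polyradius $(\tau^{\lambda_1},\dots,\tau^{\lambda_N})$. For every $a\times b$ matrix $M^0$ over $\C\{z\}$ there is a $\C$-linear map $\sigma:\C\{z\}^a\to\C\{z\}^b$ with $M^0\sigma M^0=M^0$ and $\sigma M^0\sigma=\sigma$ which, for all small $\tau>0$, is bounded from $W(\Pi)^a$ to $W(\Pi)^b$ for $\Pi=\Pi_\tau$ and for $\Pi=2\Pi_\tau$.
\end{thm}

Indeed, one divides by a standard basis of $\im M^0$ for the order defined by the weights; its initial monomials dominate as $\tau\to0$. The second identity is obtained on replacing $\sigma$ by $\sigma M^0\sigma$. Note that $\C\{z\}^a=\im M^0\oplus\ker\sigma$. For a small or nilpotent perturbation $M$ of $M^0$ and a vector $v$, we put
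\begin{equation}\label{rem}
u:=\big(1+\sigma(M-M^0)\big)^{-1}\sigma v,\qquad r:=v-Mu .
\end{equation}
Then $u\in\im\sigma$, so $\sigma M^0u=u$, and therefore $\sigma r=0$.

\subsection{Parameters}

The letter $A$ denotes a finite dimensional local $\C$-algebra with maximal ideal $\m$. Deformations over such algebras are called {\bf infinitesimal}, and an exponent $0$ indicates reduction modulo $\m$. We recall two facts. A map of flat $A$-modules is injective (resp.\ bijective) if its reduction is. The cokernel of a matrix $M$ over $A\otimes\C\{z\}$ is $A$-flat if and only if $\ker M\to\ker M^0$ is onto.

A {\bf point} of a Banach space $E$ is an element $t\in\m\otimes E$, for some $A$. A holomorphic germ $h:(E,0)\to E'$ has a value $h(t)\in A\otimes E'$, given by Taylor's formula. Fix a non empty family $(A_s,t_s)_{s\in S}$ of points of $E$; repetitions are allowed.

Let $\HH$ be the sheaf on $\C^N$ of germs along $\{0\}\times\C^N$ of holomorphic functions on $E\times\C^N$. A section $h$ of $\HH$ has values $h_s\in A_s\otimes\OO$ and a reduction $h^0=h(0,\cdot)$. We put
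$$\R:=\text{image of }\HH\longrightarrow\prod_{s\in S}A_s\otimes\OO .$$
By the identity theorem, an element of a stalk $\R_z$ is zero as soon as all the germs $h_s$ are zero. Evaluation commutes with composition. A map $\phi\in\HH^N$ with $\phi^0=\id$ has an inverse in $\HH^N$.

\begin{lemma}\label{acyc}
For a block $P$ we have $H^i(P,\R)=0$ for $i>0$, and $\HH(P)\to\R(P)$ is onto.
\end{lemma}

\begin{proof}
Let $H_\eps$ be the Banach space of bounded holomorphic functions on the $\eps$-ball of $E$, and let $J_\eps$ be the closed subspace of those vanishing at all $t_s$. Then $\HH$ and the kernel of $\HH\to\R$ are the direct limits, as $\eps\to0$, of the sheaves of holomorphic functions with values in $H_\eps$ and $J_\eps$. These sheaves are acyclic on Stein open sets \cite{Bu64}, hence on $P$. Cohomology on a compact set commutes with direct limits.
\end{proof}

\begin{lemma}\label{lin}
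Let $M$ be a matrix over $\R_z$ such that every $\coker M_s$ is $A_s$-flat. Let $v$ be a vector over $\R_z$ with $v_s\in\im M_s$ for all $s$. Then every solution $u^0$ of $M^0u^0=v^0$ is the reduction of a solution of $Mu=v$ over $\R_z$.
\end{lemma}

\begin{proof}
Replacing $v$ by $v-Mu^0$, we may assume that $u^0=0$ and $v^0=0$. Represent $M$ and $v$ by holomorphic germs on $E$ with entries in $W(\Pi_\tau)$, and define $u$ and $r$ by \eqref{rem}. The map $A_s\otimes\ker\sigma\to\coker M_s$ is bijective, because both sides are flat and its reduction is bijective. It sends $r_s$ to $0$. Hence $r=0$ in $\R_z$.
\end{proof}

\subsection{Charts}

Let $X$ be any complex space. For each $s\in S$, let $X_s$ be a deformation of $X$ over $A_s$. No compatibility between the $X_s$ is required.

A {\bf local embedding} is a closed embedding $\iota:U\to\Omega$ of an open set of $X$ into an open set of $\C^N$. We always take $\Omega$ so small that $\OO_U$ has a finite free resolution $d^0=(d^0_i)_{i\ge1}$ on $\Omega$, in which $d_1^0$ is a row generating the ideal of $U$. We identify $U$ with its image. A {\bf lift} of $\iota$ is a collection $\xi=(\xi_s)$ of elements $\xi_s\in\OO_{X_s}(U)^N$ with reduction $\iota$. It defines a map $\R\to\prod_s\OO_{X_s}$, $h\mapsto h(\xi)$, whose image is denoted by $\R(\xi)$.

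\begin{defn}
The lift $\xi$ is a {\bf chart} if every germ of the ideal of $U$ is the reduction of a germ $f$ of $\R$ with $f(\xi)=0$. An {\bf analytic structure} on an open set of $X$ is a subsheaf $\A\subset\prod_s\OO_{X_s}$ which is locally of the form $\R(\xi)$, with $\xi$ a chart.
\end{defn}

It suffices to test the condition on generators of the ideal. So the set of points where $\xi$ is a chart is open.

\begin{lemma}\label{change}
If a lift $\eta$ of a local embedding consists of sections of an analytic structure $\A$, then $\eta$ is a chart and $\R(\eta)=\A$. In particular, an inclusion between two analytic structures is an equality, and the set of points where two analytic structures differ is closed.
\end{lemma}

\begin{proof}
Locally, write $\A=\R(\xi)$ with $\xi$ a chart, $\eta=h(\xi)$, and $\xi^0=k\circ\eta^0$ with $k$ holomorphic. The components of $\id-k\circ h^0$ lie in the ideal, so this map is the reduction of some $f$ with $f(\xi)=0$. The map $\phi:=k\circ h+f$ satisfies $\phi^0=\id$ and $\phi(\xi)=k(\eta)$. Thus $\xi=k'(\eta)$ with $k':=\phi^{-1}\circ k$, and $\R(\eta)=\A$.

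Let $g$ be a germ of the ideal of the embedding $\eta^0$. Then $g\circ h^0$ is the reduction of some $f'$ with $f'(\xi)=0$. The germ $g-(g\circ h-f')\circ k'$ has reduction $g$ and vanishes on $\eta$.
\end{proof}

The next statement is a version of Theorems A and B, proved by Cartan's method.

\begin{prop}\label{AB}
Let $\iota:U\to\Omega$ be a local embedding, $P\subset\Omega$ a block, and $\A$ an analytic structure near $U\cap P$. Then $\iota$ has a lift by sections of $\A$ near $U\cap P$. For every such lift $\xi$:
\begin{enumerate}
\item[\rm i)] $d^0$ is the reduction of a free resolution $d$ of $\A=\R(\xi)$ over $\R$ near $P$;
\item[\rm ii)] every section of $\A$ over $U\cap P$ is of the form $h(\xi)$ with $h\in\R(P)$, and $h^0$ may be any given extension of the reduction of the section.
\end{enumerate}
\end{prop}

\begin{proof}
Call $P$ {\it good} if there is one pair $(\xi,d)$ as in i).

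{\it Points are good.} For a point outside $U$ take $d=d^0$. At a point of $U$, choose any lift $\xi$ in $\A$. By Lemma \ref{change}, $d_1^0$ lifts to a row $d_1$ with $d_1(\xi)=0$. By flatness and Nakayama's lemma, $d_{1,s}$ generates the ideal of $X_s$. Suppose that $d_1,\dots,d_i$ are constructed and give the beginning of a resolution of each $\OO_{X_s}$. Then $\coker d_{i,s}$ is flat. Lemma \ref{lin} lifts $d^0_{i+1}$ to $d_{i+1}$ with $d_id_{i+1}=0$, and $d_{i+1,s}$ generates $\ker d_{i,s}$. We obtain a complex $d$ near the point. At all nearby points $d_s$ is a resolution of $\OO_{X_s}$, since $d^0$ is a resolution. Lemma \ref{lin} then shows that $d$ resolves $\A$.

{\it The proposition holds for a good block.} By Lemma \ref{acyc}, the finite resolution $d$ remains exact on sections over $P$. The reduction of a preimage can be prescribed, because it can be corrected by an element of the image of the next map. This gives ii) for $\xi$. Any other lift is of the form $\gamma(\xi)$ with $\gamma^0=\id$, and for it we use $d\circ\gamma^{-1}$.

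{\it Gluing.} Cut $P$ into two blocks $P',P''$ by a hyperplane on which the real or the imaginary part of one coordinate is constant, and suppose that both are good. Take a small open product neighbourhood of $P$, and cut it into two slightly overlapping pieces $D'\supset P'$ and $D''\supset P''$. Then $D_0:=D'\cap D''$ is an arbitrarily small neighbourhood of $P_0:=P'\cap P''$. The difference map
$$H^\infty(D')\oplus H^\infty(D'')\longrightarrow H^\infty(D_0)$$
has a bounded right inverse, given by a cut-off function and the Cauchy transform in one variable.

Over $P_0$ we have $\xi''=\gamma(\xi')$ with $\gamma^0=\id$, and we may assume that $\gamma$ is a section of $\HH^N$ near $\bar D_0$. The implicit function theorem gives maps $\phi'$ on $D'$ and $\phi''$ on $D''$, holomorphic in $t\in E$ and equal to $\id$ for $t=0$, such that $\gamma\circ\phi'=\phi''$. Then $\phi'^{-1}(\xi')=\phi''^{-1}(\xi'')$ near $P_0$. So we may assume that $\xi'=\xi''$ there.

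Exactness on sections over $P_0$ now gives matrices $\mu_i$ with $\mu_0=1$, $\mu_i^0=1$ and $d_i''\mu_i=\mu_{i-1}d_i'$. After shrinking $D'$ and $D''$, the implicit function theorem gives in the same way $\mu_i\mu_i'=\mu_i''$, with $\mu'_i,\mu''_i$ of reduction $1$ and $\mu_0'=\mu_0''=1$. The resolutions $\mu_{i-1}'^{-1}d_i'\mu_i'$ and $\mu_{i-1}''^{-1}d_i''\mu_i''$ agree near $P_0$. Hence $P$ is good.

Finally, by compactness, a fine grid cuts any block into good blocks.
\end{proof}

\subsection{Normal forms and specialization}\label{spec}

Let $\iota:U\to\Omega$ be a local embedding. At each point of $U$, fix an operator $\sigma$ for the row $d_1^0$. A {\bf test polydisc} is a closed polydisc $\Pi$ centred at such a point, with $2\Pi\subset\Omega$, such that $\sigma$ is bounded for $\Pi$ and for $2\Pi$. There are arbitrarily small ones.

Let $X'$ be a deformation over $A$. Let $\xi$ be a lift of $\iota$ to $X'$ and $h$ a section of $\OO_{X'}$, both defined near $U\cap2\Pi$. By Theorem B, near $2\Pi$ we can write $h=v(\xi)$ and lift $d_1^0$ to generators $M$ of the ideal of $X'$. Formula \eqref{rem} then gives
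$$r\in A\otimes W(2\Pi),\qquad \sigma r=0,\qquad r(\xi)=h\ \text{ inside }2\Pi .$$
As in Lemma \ref{lin}, such an $r$ is unique, so it commutes with base change. We call it the {\bf normal form} of $h$ with respect to $\xi$. The same formula, combined with Proposition \ref{AB} and Lemma \ref{acyc}, gives the following.

\begin{cor}\label{nf}
If $\xi$ and $h$ are sections of an analytic structure near $U\cap2\Pi$, there is a holomorphic germ $r:E\to W(2\Pi)$ such that $r(t_s)$ is the normal form of $h_s$ for every $s$.
\end{cor}

\paragraph{Remarks.}
\begin{enumerate}
\item An analytic structure can be pulled back by a holomorphic germ $(E',0)\to(E,0)$ which sends a given family of points of $E'$ to points $t_s$.

\item Let $\bar S$ be the set of points $t$ of $E$ which annihilate every holomorphic germ vanishing at all $t_s$. The sections of $\R$ have values at such a $t$. The identities $d\circ d=0$, the compatibility of changes of charts with the equations, and their cocycle relations are all identities in $\R$. So an analytic structure $\A$ on $X$ specializes to a deformation $X[t]$, and its sections specialize to sections of $\OO_{X[t]}$. This construction commutes with base change and with normal forms, and $X[t_s]=X_s$.

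\item Suppose that all $t_s$ lie in a finite dimensional submanifold of $E$. Replacing $E$ by this submanifold does not change $\R$. Then $\bar S$ is the set of points of a germ $B$ of a complex space, which we call the {\bf closure} of $S$. By Krull's theorem $\R=\OO_{B\times\C^N}|_{\{0\}\times\C^N}$. The local models $\{d_1=0\}$ are flat over $B$, and they glue around $X$ by the usual paracompactness argument. So $\A=\OO_{\mathcal X}|_X$ for a deformation $\mathcal X\to B$. Conversely, a deformation over a germ $T\subset\C^m$ defines an analytic structure for the family of all points of $T$.
\end{enumerate}

\section{The extension theorem}

In this section every $X_s$ is a deformation of the whole of $X$.

\subsection{Traces}

Let $D\subset\C^n$ and $D'\subset\C^m$ be open polydiscs with coordinates $z$ and $y$. Let $U\subset D\times D'$ be a local embedding. Assume that $U$ is reduced of pure dimension $n$ and that the projection $\pi:U\to D$ is finite, of degree $p$. The sheaf $\F:=\pi_*\OO_U$ is torsion free, hence locally free outside an analytic set of codimension $2$.

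Let $\xi=(\zeta,\eta)$ be a lift of $(z,y)$ over an open set of $D$. Through $\zeta_s$, the sheaf $\F_s:=\pi_*\OO_{X_s}$ is an $A_s\otimes\OO$-algebra. It is flat over $A_s$, and so it is locally free wherever $\F$ is. The trace and the characteristic polynomial of a section are defined there, and they extend across the exceptional set by Hartogs' theorem.

Let $\chi_j$ be the characteristic polynomial of $\eta_j$. It annihilates $\eta_j$, and its coefficients are polynomials in the $\tr(\eta_j^l)$. The monomials $\eta^\alpha$, for $\alpha\in\Lambda:=\{0,\dots,p-1\}^m$, generate $\F_s$. The map $h\mapsto(\tr(h\eta^\alpha))_{\alpha\in\Lambda}$ is injective on $\F$ because $U$ is reduced. By flatness it is injective on $\F_s$.

\begin{lemma}\label{trace}
Let $z\in D$ be a point over which $\xi$ is defined.
\begin{enumerate}
\item[\rm i)] If $\pi$ is unramified over $z$ and $\xi$ is a chart near $\pi^{-1}(z)$, then the traces of the sections of $\R(\xi)$ belong to $\R_z$.
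\item[\rm ii)] If the traces of all monomials in $\eta$ belong to $\R_z$, then $\xi$ is a chart near $\pi^{-1}(z)$. If moreover $h$ is a section of $\prod_s\OO_{X_s}$ and all $\tr(h\eta^\alpha)$ belong to $\R_z$, then $h$ is a section of $\R(\xi)$ near $\pi^{-1}(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) On each sheet $\pi$ is a local embedding, so $\R(\xi)=\R(\zeta)$ by Lemma \ref{change}. The trace is the sum over the sheets.

ii) Let $G:=(\tr\eta^{\alpha+\beta})_{\alpha,\beta\in\Lambda}$. The kernel of $G_s$ is the module of relations between the generators $\eta_s^\alpha$ of $\F_s$. Since $\F_s$ is flat, $\ker G_s\to\ker G^0$ is onto, and Lemma \ref{lin} applies to $G$. So generators of $\ker G^0$ lift to elements of $\ker G$. Viewed as polynomials in $y$, these elements and the $\chi_j$ vanish on $\xi$. By Weierstrass division, their reductions generate the ideal of $U$. Thus $\xi$ is a chart. For the last assertion, solve $Gu=(\tr(h\eta^\alpha))_\alpha$ by Lemma \ref{lin}. Then $h=\sum u_\alpha(\zeta)\eta^\alpha$.
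\end{proof}

\begin{lemma}\label{cauchy}
Let $z'\in\C^a$, with $a\ge0$, and let $\Pi$ be a closed polydisc with distinguished boundary $\mathbb T$. Let $h$ be a section of $\prod_sA_s\otimes\OO$ near $\{z'\}\times\Pi$. If $h$ belongs to $\R$ near $\{z'\}\times\mathbb T$, then it belongs to $\R$ near $\{z'\}\times\mathring\Pi$.
\end{lemma}

\begin{proof}
By Lemma \ref{acyc}, $h$ is represented by a section of $\HH$ over the block $\{z'\}\times\mathbb T$. Take the Cauchy integral of this section.
\end{proof}

\subsection{Thin polydiscs and a maximum principle}

\begin{lemma}\label{coord}
Let $X$ be reduced of pure dimension $n\ge q+2$ near $x$, and let $\psi$ be strongly $q$-convex near $x$. There are a finite map germ $\pi=(g,w):(X,x)\to(\C^{q+1}\times\C^{n-q-1},0)$ and a constant $C>0$ such that, on a neighbourhood of $x$:
\begin{enumerate}
\item[\rm 1.] $\psi\ge\psi(x)+C^{-1}|w|^2-C|g|$;
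\item[\rm 2.] $\psi-C'|g-g^*|^2$ is strongly $(q+1)$-convex for all $C'>0$ and $g^*\in\C^{q+1}$;
\item[\rm 3.] if $X$ is normal, the germ $\pi(\Sing X)$ contains no coordinate axis.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in an embedding in which $\psi$ extends, with coordinates $y$ centred at $x$. Choose independent linear forms $\ell_1,\dots,\ell_q$ such that the Levi form at $x$ is positive definite on their common kernel. Let $\mathrm{Re}\,\ell_0$ be the pluriharmonic part of the Taylor polynomial of order $2$ of $\psi-\psi(x)$. Near $x$ we have $\psi\ge\psi(x)+2\eps|y|^2-C|\ell|$ for some $\eps,C>0$.

Put $g_i:=\ell_i+Q_i$, where the $Q_i$ are small quadratic forms. Then $\psi\ge\psi(x)+\eps|y|^2-C|g|$. For a generic choice, $g_i$ vanishes on no positive dimensional component of the intersection of $\{g_0=\dots=g_{i-1}=0\}$ with $X$ or with $\Sing X$. Generic linear forms $w$ then make $\pi$ finite, and 1 holds. The space $\ker dg$ has codimension at most $q+1$. On it the Levi form of $\psi$ is positive definite and that of $|g-g^*|^2$ is zero. This gives 2.

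If $X$ is normal, $\pi(\Sing X)\cap\{g=0\}$ has dimension at most $\max(0,n-q-3)<n-q-1$. So a generic linear change of coordinates in $\C^n$ preserving $\{g=0\}$ gives 3. Such a change does not affect the proofs of 1 and 2.
\end{proof}

\paragraph{Notations.} Write $z=(g,w)$. Choose rationally independent weights $\lambda_i$, lying in $]4,5[$ for the variables $g$ and in $]1,2[$ for the variables $w$. Put $\rho_i:=\tau^{\lambda_i}$ and
$$P:=\{|z_i|\le\rho_i\ \forall i\},\qquad P_i:=P\cap\{|z_i|\ge\rho_i/2\},\qquad \Sigma_k:=\bigcap_{i\ne k}P_i\quad(0\le k\le n).$$
Here $i$ runs from $1$ to $n$, so that $\Sigma_0$ is a product of $n$ annuli. We call $P_i$ a {\bf $w$-face} when $z_i$ is one of the variables $w$. For small $\tau$ the following hold.
\begin{enumerate}
\item[(a)] We have $\psi>\psi(x)$ over every $w$-face. This follows from 1.
\item[(b)] The map $\pi$ is unramified over $\Sigma_0$. Indeed, a given non zero germ has no zero on $\Sigma_0$, because its monomial of lowest weight dominates there.
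\item[(c)] If $X$ is normal, then it is smooth over each $\Sigma_k$, and so $\F$ is locally free there. Indeed, by 3 the projection along the $k$-th axis is finite on $\pi(\Sing X)$, whose dimension is at most $n-2$. Hence a non zero germ independent of $z_k$ vanishes on $\pi(\Sing X)$. This germ has no zero on $\Sigma_k$.
\end{enumerate}

\begin{prop}\label{max}
Let $X$ be reduced of pure dimension $n\ge2$ near $x$, and let $\psi$ be strongly $(n-2)$-convex near $x$. Let $\eta$ be a lift of a local embedding and $h$ a section of $\prod_s\OO_{X_s}$, both defined near $x$. If $\eta$ is a chart and $h\in\R(\eta)$ on $\{\psi>\psi(x)\}$, then the same holds near $x$.
\end{prop}

\begin{proof}
Apply Lemma \ref{coord} with $q=n-2$. Write $\pi=\tilde\pi\circ\eta^0$ with $\tilde\pi$ holomorphic, and put $\xi:=(\tilde\pi(\eta),\eta)$. Then $\R(\xi)=\R(\eta)$, and by Lemma \ref{change} $\xi$ is a chart exactly where $\eta$ is. By (a), (b) and Lemma \ref{trace} i), the traces of all $\eta^\alpha$ and $h\eta^\alpha$ belong to $\R$ near $\Sigma_0$. By Lemma \ref{cauchy} they belong to $\R$ near $0$. Lemma \ref{trace} ii) concludes.
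\end{proof}

Taking for $\eta$ and $h$ charts of two analytic structures, we obtain the following.

\begin{cor}\label{max2}
On an open set where $X$ is reduced of pure dimension $n$, let $\Delta$ be the set of points where two analytic structures differ. The restriction to $\Delta$ of a strongly $(n-2)$-convex function has no local maximum.
\end{cor}

\subsection{A Cousin problem with bounds}

We keep these notations and assume that $X$ is normal. Embed a neighbourhood $U$ of $x$ in $D\times D'$ by $(\pi,y)$, with $\pi^{-1}(0)=\{x\}$ and $y(x)=0$. The sheaf $\F$ is reflexive. Dualizing a presentation of its dual gives, near $0$, an exact sequence
$$0\longrightarrow\F\xrightarrow{\ j\ }\OO^a\xrightarrow{\ M\ }\OO^b ,$$
in which $j$ is locally split wherever $\F$ is locally free.

Put $\Sigma:=\bigcup_k\mathring\Sigma_k$. A function holomorphic on $\mathring\Sigma_k$ has no Laurent monomial with $\nu_k<0$. So functions holomorphic on $\Sigma$ extend to $\mathring P$, and by the exact sequence so do sections of $\F$. By induction on the length of $A_s$, using Theorem B on $\pi^{-1}(\mathring P)$, we get
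\begin{equation}\label{hart}
\OO_{X_s}\big(\pi^{-1}(\mathring P)\big)\simeq\OO_{X_s}\big(\pi^{-1}(\Sigma)\big).
\end{equation}

Let $\varpi:\OO^\Lambda\to\F$ be the surjection given by the monomials $y^\alpha$, and let $L$ be a matrix whose columns generate $\ker\varpi$. Let $f^0$ be the row formed by the $\chi_j^0$ and by the polynomials in $y$ defined by the columns of $L$. Let $e$ be its length. Fix a closed polydisc $P'\subset D'$ centred at $0$, put $Q_k:=\Sigma_k\times P'$, and define
$$\mathbf U:=\prod_{k=0}^nW(Q_k)\times\big(W(Q_0)^e\big)^n,\qquad\mathbf V:=W(Q_0)^n,\qquad\delta(u,b):=(u_0-u_k-f^0b_k)_{1\le k\le n}.$$
We call $v\in\mathbf V$ a {\bf coboundary} if there are sections $c_k\in\F(\mathring\Sigma_k)$, $0\le k\le n$, with $v_k|_X=c_0-c_k$ for $1\le k\le n$. No bound on the $c_k$ is required. The elements of $\im\delta$ are coboundaries.

\begin{lemma}\label{cousin}
For small $\tau$ there is a bounded linear map $\beta:\mathbf V\to\mathbf U$ such that $\delta\beta v=v$ for every coboundary $v$. In particular $\delta\beta\delta=\delta$.
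\end{lemma}

\begin{proof}
We have $\chi_j^0(0,y_j)=y_j^p$. So for small $\tau$ the set $\pi^{-1}(P)$ lies in $P\times\mathring P'$, and Weierstrass division by the $\chi_j^0$ is bounded on $W(Q_0)$. By (c) and Theorem B, there are holomorphic matrices $l_k$ near $\Sigma_k$ with $\varpi l_kj=\id_\F$, and $L'$ near $\Sigma_0$ with $LL'=\id$ on $\ker\varpi$. Let $\sigma$ be given by Theorem \ref{div} for $M$ and for our weights.

Let $v\in\mathbf V$. By Weierstrass division, $\bar v_k:=j(v_k|_X)$ lies in $W(\Sigma_0)^a$ and is a bounded linear function of $v$. For each $\nu\in\mathbb Z^n\setminus\mathbb N^n$ choose an index $k(\nu)$ with $\nu_{k(\nu)}<0$. Let $[\ ]_k$ delete the monomials with $\nu_k<0$, and let $[\ ]_+$ delete those with $\nu\notin\mathbb N^n$. Put
$$c^-:=\sum_{\nu\notin\mathbb N^n}\bar v_{k(\nu),\nu}\,z^\nu,\qquad c_0':=c^--\sigma[Mc^-]_+,\qquad c_k':=[c_0'-\bar v_k]_k\in W(\Sigma_k)^a .$$
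Let $u_k$ be the polynomial in $y$ with coefficient vector $l_kc_k'$. Divide $u_0-u_k-v_k$ by the $\chi_j^0$, and let $r_k\in W(\Sigma_0)^\Lambda$ be the remainder. Let $b_k$ consist of the quotients and of $L'r_k$. We set $\beta v:=(u,b)$. This is a bounded linear map.

Now let $v$ be the coboundary of $(c_k)$. Since $jc_k$ has no monomial with $\nu_k<0$, we have $jc_0=c^-+c^+$ with $c^+$ holomorphic on $\mathring P$. Then $Mc^-=-Mc^+$ is a power series whose germ lies in $\im M$, and therefore $Mc_0'=0$. Moreover $c_0'-jc_0$ is holomorphic on $\mathring P$. So
$$c_0'-\bar v_k=jc_k+(c_0'-jc_0)$$
is holomorphic on $\mathring\Sigma_k$. It is therefore equal to $c_k'$, and it is annihilated by $M$. Hence $j(u_k|_X)=c_k'$ for all $k$, and $u_0-u_k-v_k$ vanishes on $X$. This means that $r_k\in\ker\varpi$. So $r_k=LL'r_k$, and $\delta\beta v=v$.
\end{proof}

\subsection{Crossing a level set}

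\begin{prop}\label{loc}
Let $X$ be as in Theorem \ref{kur}, let $0<c<1$, and let $\A$ be an analytic structure on $X_c$. Near every point $x$ with $\varphi(x)=c$ there is an analytic structure $\A'$ which coincides with $\A$ wherever both are defined.
\end{prop}

\begin{proof}
We use the preceding notations with $\psi=\varphi$. Since $n\ge q+3$, there are at least two variables $w$. So every $\Sigma_k$ is contained in a $w$-face, and $\pi^{-1}(\Sigma_k)\subset X_c$.

\medskip\noindent{\it Step 1: a chart over $\Sigma$.} Proposition \ref{AB} gives charts $\xi_k$ of $\A$ over the blocks $Q_k$. Over $Q_0$ it also gives maps $\gamma_k$ with $\gamma_k^0=\id$ and $\xi_k=\gamma_k(\xi_0)$, and a lift $f$ of $f^0$ with $f(\xi_0)=0$. We represent $\gamma_k$ and $f$ by sections of $\HH$. Let $N:=n+m$. For $(u,b)\in\mathbf U^N$ put $\phi_k:=\id+u_k$ and
$$\Theta_k(t,u,b):=\gamma_k\circ\phi_0-\phi_k-(f\circ\phi_0)\,b_k\qquad(1\le k\le n).$$
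This defines a holomorphic germ $\Theta:E\times\mathbf U^N\to\mathbf V^N$. It vanishes at $0$, and its derivative in $(u,b)$ at $0$ is $\delta$, acting componentwise. Consider the equation
$$\Theta(t,\beta v)-(\delta\beta-1)v=0 .$$
Its derivative in $v$ at $0$ is the identity, so it has a holomorphic solution $v(t)$ with $v(0)=0$. From now on $(u,b)=\beta v(t)$. Since $\delta\beta$ is idempotent, we have
\begin{equation}\label{res}
\delta\beta\,\Theta=0 .
\end{equation}
The $\xi_k':=\phi_k^{-1}(\xi_k)$ are charts of $\A$ over $\mathring\Sigma_k$. Over $\mathring\Sigma_0$ they satisfy
\begin{equation}\label{diff}
\Theta_k(\xi_0')=\phi_k(\xi_k')-\phi_k(\xi_0').
\end{equation}

We claim that the value of $\Theta$ at every $t_s$ is zero. Fix $s$ and omit it from the notation. Suppose that $\Theta\equiv0$ modulo $\m^l$, which is true for $l=1$. By \eqref{diff}, the $\xi_k'$ agree modulo $\m^l$, and so they define a section over $\Sigma$ of the deformation $X_s\otimes A_s/\m^l$. By \eqref{hart}, applied to this deformation, the section extends over $\mathring P$. By Theorem B it lifts to a section $\xi^*$ of $\OO_{X_s}^N$ over $\mathring P$. Let
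$$c_k\in(\m^l/\m^{l+1})\otimes\F(\mathring\Sigma_k)^N$$
be the class of $\xi^*-\xi_k'$. By \eqref{diff}, the class of $\Theta_k$ modulo $\m^{l+1}$ restricts on $X$ to $c_0-c_k$. So the class of $\Theta$ is a coboundary. Lemma \ref{cousin} and \eqref{res} give $\Theta\equiv\delta\beta\Theta=0$ modulo $\m^{l+1}$. The claim follows by induction on $l$.

Thus the $\xi_k'$ glue to a chart $\xi'=(\zeta',\eta')$ of $\A$ over $\Sigma$.

\medskip\noindent{\it Step 2: the structure $\A'$.} By \eqref{hart}, each $\xi'_s$ extends over $\mathring P$. The traces of the monomials in $\eta'$ belong to $\R$ on $\mathring\Sigma_0$ by Lemma \ref{trace} i), hence on $\mathring P$ by Lemma \ref{cauchy}. By Lemma \ref{trace} ii), $\xi'$ is a chart on $\pi^{-1}(\mathring P)$. We put $\A':=\R(\xi')$.

\medskip\noindent{\it Step 3: comparison with $\A$.} Let $\Delta$ be the closed subset of $X_c\cap\pi^{-1}(\mathring P)$ where $\A\ne\A'$. Let $P_i$ be a $w$-face, and let $\xi$ be a chart of $\A$ over the block $P_i\times P'$. The traces of the components of $\xi\,\eta'^\alpha$, taken with respect to $\zeta'$, belong to $\R$ on $\mathring\Sigma_0$. By Lemma \ref{cauchy}, applied to the variables other than $z_i$, they belong to $\R$ on $\mathring P_i$. So $\xi$ is a section of $\A'$ over $\mathring P_i$, and $\A=\A'$ there. Hence on $\Delta$ we have $|z_i|\le\rho_i/2$ for all the variables $w$.

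Suppose that $\Delta$ contains a point $x_1$, and put $\psi_1:=\varphi-C'|g-g(x_1)|^2$. On $\Delta\cap\{\psi_1\ge\psi_1(x_1)\}$ we have $\varphi\ge\varphi(x_1)>c$ and $|g-g(x_1)|^2\le2/C'$. So this set is compact for large $C'$, and $\psi_1$ attains its maximum on $\Delta$. But $\psi_1$ is strongly $(q+1)$-convex and $q+1\le n-2$. This contradicts Corollary \ref{max2}.
\end{proof}

\begin{thm}\label{ext}
Let $0<c<1$.
\begin{enumerate}
\item[\rm i)] Let $X$ be as in Theorem \ref{kur} and let $(X_s)$ be deformations of $X$. Every analytic structure on $X_c$ extends uniquely to $X$.
\item[\rm ii)] Let $X\subset Z$ be as in Theorem \ref{dou} and let $(X_s)$ be embedded deformations of $X$. If the lifts induced by the local embeddings of $Z$ are charts on $X_c$, then they are charts on $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\varphi$ is proper, it attains its maximum on every non empty closed subset of $X_{c'}$, for any $c'\ge0$. In ii), the set of points where the lifts fail to be charts is closed, and by Lemma \ref{change} it does not depend on the local embedding of $Z$. By Proposition \ref{max} it is empty. In the same way, Corollary \ref{max2} gives uniqueness in i), on every $X_{c'}$ with $0\le c'\le c$.

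Let $c_0$ be the infimum of the $c'\ge0$ such that the structure extends to $X_{c'}$. By uniqueness it extends to $X_{c_0}$. Suppose that $c_0>0$. Cover the compact set $\{\varphi=c_0\}$ by finitely many open sets $V_i'\Subset V_i$, where $V_i$ carries a structure $\A_i$ given by Proposition \ref{loc}. By Corollary \ref{max2}, the set $\Delta_{ij}$ where $\A_i\neq\A_j$ does not meet $\{\varphi\ge c_0\}$. Remove the compact sets $\Delta_{ij}\cap\bar V_i'\cap\bar V_j'$ from $X_{c_0}\cup\bigcup V_i'$. The structures glue on the remaining open set. This set contains $\{\varphi\ge c_0\}$, hence also some $X_{c'}$ with $c'<c_0$, which is a contradiction.
\end{proof}

\begin{cor}\label{iso}
Let $X$ be as in Theorem \ref{kur} and let $0<c<1$. Every isomorphism over $X_c$ between two deformations of $X$ extends uniquely to $X$.
\end{cor}

\begin{proof}
For deformations $X_1,X_2$ over $A$, take $S=\{1,2\}$ and $t_1=t_2\in\m\otimes\C^m$, with components generating $\m$. An analytic structure is then exactly the graph of an isomorphism $X_1\simeq X_2$, so Theorem \ref{ext} i) applies. Over a germ $T$, we first extend the isomorphism at every point of $T$. The two deformations then give two analytic structures on the same family. They agree on $X_c$, hence on $X$.
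\end{proof}

\section{Finiteness of the spaces of deformations}

We put $K:=\{\varphi\ge1/2\}$. Both proofs use the following classical remark.

\begin{lemma}\label{fin}
Let $F$ be finite dimensional, and let $\theta:(E\times F,0)\to(E,0)$ be holomorphic with compact derivative at $0$. Then the points $(t,e)$ with $t=\theta(t,e)$ all lie in one finite dimensional submanifold of $E\times F$.
\end{lemma}

\begin{proof}
The operator $1-\partial_t\theta(0)$ is Fredholm. If $p$ is a projection onto its image, the equation $p(t-\theta(t,e))=0$ defines the required submanifold.
\end{proof}

\subsection{Proof of Theorem \ref{dou}}

Cover $K$ by the interiors of finitely many test polydiscs $\Pi_i$, for local embeddings of $X$ induced by local embeddings of $Z$. Let $f_i^0$ be the corresponding rows of generators. Let $S$ be the family of all infinitesimal embedded deformations of $X$. The embeddings of $Z$ give lifts $\xi_i$. Let $t_s=(t_{s,i})$ be the collection of the normal forms of the $f_i^0(\xi_{i,s})$. This is a point of a finite product $E$ of spaces $W(\Pi_i)$. Let $E^+$ be the corresponding product of the spaces $W(2\Pi_i)$. The inclusion $E^+\to E$ is compact.

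On $\mathring\Pi_i$, the function $(t,z)\mapsto f_i^0(z)-t_i(z)$ is a section of $\HH$ with reduction $f_i^0$, and it vanishes on $\xi_i$. So the lifts induced by $Z$ are charts near $K$. By Theorem \ref{ext} ii) they are charts everywhere, and they define an analytic structure $\A$ on $X$. Corollary \ref{nf} now gives a holomorphic germ $\theta:E\to E^+$ with $\theta(t_s)=t_s$ for all $s$. By Lemma \ref{fin} and Section \ref{spec}, the closure $H$ of $S$ is a finite dimensional germ. The sheaf $\A$ is a quotient of $\OO_{H\times Z}|_Z$, so it defines an embedded deformation over $H$. Its fibre at $t_s$ is $X_s$.

Consider an embedded deformation over a germ $T$. Its normal forms define a holomorphic map $\mu:T\to E$, which sends each point of $T$ to the corresponding $t_s$. So $\mu$ factors through $H$. The given deformation and the one induced by $\mu$ agree at all points of $T$, and therefore coincide by Krull's theorem. Finally, normal forms commute with base change, and for the family over $H$ they define the inclusion $H\to E$. Hence $\mu$ is the only map inducing the given deformation. \qed

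\begin{cor}\label{isom}
Let $X$ be as in Theorem \ref{dou}, and let $\mathcal X\to T$ and $\mathcal X'\to T'$ be deformations of $X$. There is a finite dimensional germ $I$ representing the triples formed by maps $G\to T$, $G\to T'$ and an isomorphism between the two induced deformations over the germ $G$.
\end{cor}

\begin{proof}
Apply Theorem \ref{dou} to the diagonal $X\subset\mathcal X\times\mathcal X'$, and let $\Gamma\to H$ be the universal family. A morphism of deformations which is the identity on $X$ is an isomorphism. So a triple is the same thing as an embedded deformation over $G$ of the diagonal, together with a factorization through $G$ of its map to $T\times T'$. We thus have to express, over $H\times T\times T'$, that finitely many functions on $\Gamma\times T\times T'$ vanish after base change. This happens if and only if all the Taylor coefficients of their normal forms vanish, at all points of $X$. These coefficients generate the ideal of $I$.
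\end{proof}

\subsection{Proof of Theorem \ref{kur}}\label{pfkur}

\paragraph{Frames.} Choose finitely many local embeddings $\iota_i$, with values in $\Omega_i^*\subset\C^{N_i}$, and concentric open polydiscs $\Omega_i^-\Subset\Omega_i\Subset\Omega_i^+\Subset\Omega_i^*$. Let $U_i^-,U_i,U_i^+$ be their preimages, and assume that the $U_i^-$ cover $K$. For each pair $(i,j)$, including $i=j$, cover $\bar U_i^-\cap\bar U_j^-$ by the interiors of finitely many test polydiscs $\Pi$ for $\iota_i$, such that $2\Pi\subset\Omega_i$ and $\iota_i^{-1}(2\Pi)\subset U_j$.

A {\bf frame} of an infinitesimal deformation $X'$ of $X$ is a system $\xi=(\xi_i)$ of lifts of the $\iota_i$ on the $U_i$. Since the $U_i$ are Stein, frames exist, and they lift along surjections of algebras. For each polydisc $\Pi$ attached to $(i,j)$, take the normal forms with respect to $\xi_i$ of $d_1^0(\xi_i)$ and of $\xi_j$, and subtract their reductions. The collection $t(X',\xi)$ so obtained is a point of a finite product $E$ of spaces $W(\Pi)$. We define $E^+$ as before.

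Let $S$ be the family of all isomorphism classes of framed infinitesimal deformations, with these points. The construction of $E$ shows that the tautological lift $\xi_i$ is a chart on $U_i^-$, and that $\xi_j\in\R(\xi_i)$ on $U_i^-\cap U_j^-$. This defines an analytic structure on $X_{1/2}$. By Theorem \ref{ext} i) it extends to an analytic structure $\A$ on $X$. For every framed deformation we thus have an isomorphism
\begin{equation}\label{can}
X'\simeq X[t(X',\xi)]
\end{equation}
which takes $\xi_i$, on $U_i^-\cap X_{1/2}$, to the value of the tautological chart. By Corollary \ref{iso}, this property characterizes \eqref{can}. So \eqref{can} is compatible with isomorphisms and with base change.

\paragraph{Smoothing.} By Proposition \ref{AB}, we can fix charts of $\A$ lifting the $\iota_i$ near the $\bar U_i^+$. Transporting their values by \eqref{can}, we associate with every frame $\xi$ of $X'$ a new frame $\hat\xi$ of $X'$, which is defined on the larger sets $U_i^+$. The operation $\xi\mapsto\hat\xi$ commutes with isomorphisms and with base change.

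Consider the Fr\'echet spaces $V:=\prod_i\OO_X(U_i)^{N_i}$ and $V^+:=\prod_i\OO_X(U_i^+)^{N_i}$. The frames of the trivial deformation over $\C[\eps]/(\eps^2)$ are the $\iota+\eps v$, with $v\in V$. Define $\kappa:V\to V^+$ by
$$\widehat{\iota+\eps v}=\iota+\eps\,\kappa(v).$$

\begin{lemma}\label{kappa}
The map $\kappa$ is linear and continuous. If $\xi$ is a frame of a deformation $X'$ over $A'$, and if $\eps\in\m$ satisfies $\eps\m=0$, then $\widehat{\xi+\eps v}=\hat\xi+\eps\,\kappa(v)$ for all $v\in V$.
\end{lemma}

\begin{proof}
Choose polydiscs $\Omega_i^-\Subset\Omega_i'\Subset\Omega_i$ so large that the conditions on the test polydiscs hold for them too. Put $E':=\prod_iH^\infty(\Omega_i')^{N_i}$. Consider the family of points $\eps\tilde v$ of $E'$, for $\tilde v\in\prod_i\OO(\Omega_i)^{N_i}$. Give each of them the trivial deformation and the frame $\iota+\eps v$, where $v:=\tilde v|_X$.

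The constant lifts define an analytic structure $\A_0$ on $X$, and the frames are sections of $\A_0$ over the $\Omega_i'$. By Corollary \ref{nf}, their points $t$ are the values of a holomorphic germ $E'\to E$. The pull-back of $\A$ by this germ agrees with $\A_0$ on $X_{1/2}$, hence on $X$. By Proposition \ref{AB}, the smoothed frames are therefore the values of $h_i(\iota_i)$, for some $h_i\in\HH(\bar\Omega_i^+)^{N_i}$. So $\kappa(v)_i$ is the restriction to $X$ of $\partial_th_i(0)\tilde v$. The first assertion follows, because $\tilde v\mapsto v$ is an open surjection.

For the second, adjoin to $A'$ an element $\eps'$ with $\eps'^2=0$ and $\eps'\m=0$. Consider the frame $\xi+\eps'v$ of the deformation obtained from $X'$ by base change. The two projections onto $A'$ and onto $\C[\eps']/(\eps'^2)$ show that its smoothing is $\hat\xi+\eps'\kappa(v)$. Now apply the base change $\eps'\mapsto\eps$.
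\end{proof}

The restriction $V^+\to V$ is compact. By Schwartz's theorem, $1-\kappa:V\to V$ has an image of finite codimension. Since $v=(1-\kappa)v+\kappa v$, there is a finite dimensional subspace $F\subset\prod_i\OO(\Omega_i^+)^{N_i}$ such that
\begin{equation}\label{schw}
V=(1-\kappa)V+F|_X .
\end{equation}

\paragraph{The base.} Let $\Phi$ be the family of triples $(X',\xi,e)$ in which $(X',\xi)$ is a framed deformation over some $A$, $e\in\m\otimes F$, and
\begin{equation}\label{fix}
\xi=\hat\xi+e(\hat\xi).
\end{equation}
To a triple we attach the point $(t(X',\xi),e)$ of $E\times F$, and we pull $\A$ back by the projection onto $E$. By \eqref{fix}, $\xi_i$ is now a section of this structure on the whole of $U_i$. So Corollary \ref{nf} gives a holomorphic germ $\theta:E\times F\to E^+$ with $t=\theta(t,e)$ on $\Phi$. By Lemma \ref{fin}, the closure $B$ of $\Phi$ is a finite dimensional germ. It carries a deformation $\mathcal X\to B$ of $X$.

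Every point $b=(t,e)$ of $B$ comes from $\Phi$. Indeed, the value $\xi_b$ of $\xi$ is a frame of $X[b]=X[t]$, and $t(X[b],\xi_b)=\theta(b)=t$. On $U_i^-\cap X_{1/2}$ this frame is the value of the tautological chart. So for $(X[b],\xi_b)$ the isomorphism \eqref{can} is the identity, and the smoothing of $\xi_b$ is the value of $\hat\xi$ at $b$. Specializing \eqref{fix} at $b$, we find that $(X[b],\xi_b,e)\in\Phi$.

\paragraph{Infinitesimal lifting.} Let $A'\to A$ be a surjection with kernel $\C\eps$, where $\eps\m=0$. Let $b=(t,e)$ be a point of $B$ over $A$, and let $X'$ be an extension of $X[b]$ over $A'$. Lift $\xi_b$ to a frame $\xi'$ of $X'$, and lift $e$ to $e'$. Then
$$\hat\xi'+e'(\hat\xi')-\xi'=\eps v_0\qquad\text{for some }v_0\in V .$$
Replace $(\xi',e')$ by $(\xi'+\eps v,\ e'+\eps e_1)$, with $v\in V$ and $e_1\in F$. By Lemma \ref{kappa}, this replaces $v_0$ by $v_0-(1-\kappa)v+e_1|_X$. By \eqref{schw} we can make it zero. The triple then belongs to $\Phi$. It gives a point $b'$ of $B$ lifting $b$, and \eqref{can} gives an isomorphism $X'\simeq X[b']$ which is the identity over $A$.

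\paragraph{End of the proof.} Taking $A=\C$, we see that the Kodaira--Spencer map $T_0B\to T^1_X$ is onto. Let $T'$ be its kernel. The lifts of $b$ form a torsor under $T_0B$, the isomorphism classes of extensions of $X[b]$ form a torsor under $T^1_X$, and the two actions are compatible (see \cite{Sch68}). So $b'$ can be moved by any element of $T'$ without changing the class of the extension.

Choose functions on $B$, vanishing at $0$, whose differentials restrict to a basis of the dual of $T'$. Replace $B$ by the subgerm which they define. By the preceding remark the lifting property is preserved, and the Kodaira--Spencer map is now bijective.

Finally, consider any deformation of $X$ over a germ $T$, and let $I\to T\times B$ be given by Corollary \ref{isom}. The lifting property says that $I\to T$ is formally smooth. A formally smooth morphism of analytic germs is isomorphic to a projection $T\times(\C^k,0)\to T$. So every section over a closed subgerm of $T$ extends to $T$. This is the versality of $\mathcal X\to B$. \qed

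\paragraph{Remark.} For compact $X$ one takes $\varphi=2$, and Section 3 is not needed. What remains is a proof of the theorem of Douady and Grauert.

\subsection{Proofs of the corollaries}\label{cons}

\begin{proof}[Proof of Corollary \ref{stab}]
For $0<c<1$ the space $X_c$ satisfies the hypotheses of Theorem \ref{kur}. Let $B_c$ be the base of its semi-universal deformation. By Corollary \ref{iso}, all the restriction functors are fully faithful. So for $c'<c$ a classifying map $B_{c'}\to B_c$ is injective on tangent spaces, and hence is a closed embedding.

Let $c_k$ decrease to $0$. The decreasing sequence of germs $B_{c_k}$ is stationary, because analytic local rings are Noetherian. For large $k$ the semi-universal deformation of $X_{c_k}$ therefore extends to $X_{c_{k+1}}$, then to $X_{c_{k+2}}$, and so on, hence to $X$. So every deformation of $X_{c_k}$ extends to $X$. By full faithfulness, the same holds for every $X_c$ with $c\le c_k$.

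In the proof of Theorem \ref{dou}, the level $1/2$ can be replaced by any level in $]c,1[$, with test polydiscs lying over $X_c$. Hence an embedded deformation is determined by its restriction to $X_c$, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{zar}]
Let $Y$ be the analytic subset, let $n$ be the dimension of the ambient space, and put $q:=n-3$. We may assume that $Y\ne\emptyset$. It is known that the complement of $Y$ is strongly $q$-concave. Indeed, since $\dim Y\le q$, by \cite{De90} there is a strongly $q$-convex function $u$ near $Y$. By the same paper there is an almost plurisubharmonic function $v$, smooth outside $Y$, with logarithmic poles along $Y$. For large $C$, the function $\exp(Cu+v)$ is strongly $q$-convex on a punctured neighbourhood of $Y$ and tends to $0$ along $Y$. So Theorem \ref{kur} applies.
\end{proof}

\subsection{Optimality of the hypotheses}\label{ex}

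Let $o$ be the origin of an affine chart of $\PP^m$, with $m\ge2$. The manifold $Y_m:=\PP^m\setminus\{o\}$ is strongly $0$-concave, with $\varphi=\min(2,|z|^2)$. Let $\ell\simeq\C$ be the intersection of $Y_m$ with a line through $o$. The product of a strongly $0$-concave space with $\PP^q$ is strongly $q$-concave. In each of the following examples, the first order deformations form an infinite dimensional space.

\begin{enumerate}
\item The submanifold $\ell\times\PP^q\subset Y_2\times\PP^q$ has dimension $q+1$. Its normal bundle is trivial, with space of sections $\OO(\C)$.

\item The manifold $Y_2\times\PP^q$ has dimension $q+2$. Its space $T^1$ contains $H^1(Y_2,\Theta)\simeq H^2_{\{o\}}(\PP^2,\Theta)$, where $\Theta$ is the tangent sheaf. This space is infinite dimensional.

\item Let $X$ be obtained by gluing two copies of $Y_m$ along $\ell$. It is reduced of pure dimension $m$. It is strongly $0$-concave, because near $o$ it lies in the union of two linear subspaces of $\C^{2m-1}$. Let $\Theta'$ be the sheaf of vector fields on $Y_m$ which are tangent to $\ell$. There is an exact sequence
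$$0\to\Theta_X\to\Theta'\oplus\Theta'\to\Theta_\ell\to0 .$$
The space $H^0(Y_m,\Theta')$ is finite dimensional by Hartogs' theorem, whereas $H^0(\ell,\Theta_\ell)$ is not. So $H^1(X,\Theta_X)\subset T^1_X$ is infinite dimensional, and the same holds for $X\times\PP^q$.
\end{enumerate}

\end{document}
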